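\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{cor}[fed]{Corollary}
\newtheorem{pro}[fed]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[fed]{Remark}

\newcommand{\hil}{\mathcal{H}}
\newcommand{\kil}{\mathcal{K}}
\newcommand{\ese}{\mathcal{S}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\psum}{\mathop{\prod\!:}}

\title{Shorted Operators and the Order of the\\ Anderson--Morley--Trapp Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson, Morley and Trapp used series and parallel addition to define two
families $T_1,\dots,T_n$ and $t_1,\dots,t_n$ of symmetric function means of $n$
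positive operators. We solve the problem of comparing them, by determining every
inequality which holds between two of these means. We prove that $T_k\ge t_k$ for
all $k$ and $n$. For invertible operators and $1<k<n$, equality holds exactly when
the operators commute after a common congruence. For $k<m<n$, we prove that
Newton's inequality $T_k\ge T_m$ holds for all operators if and only if
$k+m\le n+3$. The first result is deduced from a general inequality for the shorted
operator of a sum.
\end{abstract}

\section{Introduction}

The subject of this paper is a comparison problem for operations which come from
electrical networks. If two resistive multiports have impedances $A$ and $B$, their
series connection has impedance $A+B$ and their parallel connection has impedance
$A:B=(A^{-1}+B^{-1})^{-1}$. Any finite combination of these operations is a shorted
operator, that is, a Schur complement, of a larger positive operator. Two such
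combinations may agree on numbers and differ on operators. One then wants to know
whether one of the two networks always dissipates more power than the other.

The basic example is given by the elementary symmetric functions $e_k$ of $n$
positive numbers. Newton's inequalities say that the means
\begin{equation}\label{escalar}
\frac{e_k/\binom nk}{e_{k-1}/\binom n{k-1}}\ ,\qquad 1\le k\le n,
\end{equation}
decrease from the arithmetic mean to the harmonic mean. W.~N. Anderson, T.~D. Morley
and G.~E. Trapp \cite{AMT} computed \eqref{escalar} by means of two dual
series-parallel networks. When the numbers are replaced by positive operators, these
networks give two different means $T_k$ and $t_k$ (see Definition \ref{medias}). For
instance, if $n=3$,
\begin{align*}
T_2(A,B,C)&=\tfrac12\big(A:(B+C)+B:(C+A)+C:(A+B)\big),\\
t_2(A,B,C)&=2\,\big((A+B:C):(B+C:A):(C+A:B)\big).
\end{align*}
Their work left open the order relations among these means. Is $T_k\ge t_k$? Do
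Newton's inequalities remain true in each family?

Our first goal is to prove that $T_k\ge t_k$ for every $k$ and $n$, and to find the
cases of equality. Since both sides coincide on commuting operators, the proof can
lose nothing in that case. We obtain it from an inequality which relates the impedance
of an arbitrary network to the impedances obtained by opening or short circuiting each
of its components.

Our second goal is to decide Newton's inequalities. They turn out to hold only in a
certain range of indices, which we find exactly. The complete answer is the following,
where each inequality is required for all $n$-tuples of positive operators:
\[
\begin{array}{lcl}
T_k\ge t_m &\iff& k\le m,\\[2pt]
T_k\ge T_m\quad(k<m) &\iff& m=n\ \text{ or }\ k+m\le n+3,\\[2pt]
t_k\ge t_m\quad\ (k<m) &\iff& k=1\ \text{ or }\ k+m\ge n-1,\\[2pt]
t_k\ge T_m &\iff& k=1\ \text{ or }\ m=n .
\end{array}
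\]
In particular, each family is decreasing in $k$ if and only if $n\le6$.

Throughout, $\hil$ and $\kil$ are Hilbert spaces of any dimension, operators are
bounded, and $R(A)$ is the range of $A$. We put $A[x]=\langle Ax,x\rangle$, so that
$A\le B$ means $A[x]\le B[x]$ for all $x$. We write $A>0$ if $A$ is positive and
invertible, and $\psum_j A_j$ for the parallel sum $A_1:\dots:A_n$. Given a tuple
$\bA=(A_1,\dots,A_n)$, we denote by $\bA_J$ the subtuple with indices in $J$, and by
$\bA^{(j)}$ the one in which $A_j$ is omitted. The symbols $\bA^{-1}$, $\bA\ge0$ and
$\bA>0$ are understood entrywise.

\bigskip
\noindent{\bf Historical survey:}
Shorted operators go back to M.~G. Krein \cite{K}. The parallel sum of matrices was
introduced by Anderson and R.~J. Duffin \cite{AD}. It was carried over to Hilbert spaces
by P.~A. Fillmore and J.~P. Williams \cite{FW} and by Anderson and Trapp \cite{AT}, who
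expressed each of the two operations in terms of the other. J. Antezana, G. Corach and
D. Stojanoff \cite{ACS} extended this correspondence to operators which need not be
positive. Their paper is the starting point of ours. We stay with positive operators,
and apply the correspondence to iterated parallel sums.

For two operators, the theory of F. Kubo and T. Ando \cite{KA} reduces every inequality
between means to an inequality between scalar functions. There is no such reduction
for three or more. The recursion on which \cite{AMT} is based comes from M. Marcus and
L. Lopes \cite{ML}. Ando \cite{A83} proved that $T_2\ge t_2$ for $n=3$. Ando and Kubo
\cite{AK1}, \cite{AK2} settled further particular cases by comparing flows of vectors
in the two networks. Ando returned to this method in \cite{A11}, where he points out
the lack of a general theory for such comparisons. J. Arazy \cite{Ar} placed the means
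of \cite{AMT} in a larger family of network means. To our knowledge, the inequality
$T_k\ge t_k$ has remained open in general, and no failure of Newton's inequalities for
these means was known.

\medskip
\noindent The paper is organized as follows. Section 2 contains the definitions and
the known facts which we use. In section 3 we write $t_k$ as a shorted operator on a
space of martingales. In section 4 we prove the inequality for shorted operators, and
deduce from it that $T_k\ge t_k$, together with the cases of equality. Section 5 deals
with Newton's inequalities, first with the proofs and then with the counterexamples.
In section 6 we assemble the complete order and give two consequences.

\section{Preliminaries}

Let $Z\ge0$ act on $\kil$ and let $\ese\subseteq\kil$ be a closed subspace. We regard
the shorted operator $Z_{/\ese}$ as an operator on $\ese$. It is determined by
\[
Z_{/\ese}[x]=\inf\{Z[x+w]:\ w\in\ese^\perp\},\qquad x\in\ese .
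\]
The following facts are standard (see \cite{AD}, \cite{AT}, \cite{FW} and \cite{KA}).

\begin{pro}\label{basicos}
\begin{enumerate}
\item[\rm 1.] If $Z>0$, the infimum is attained at a unique vector $x+w=\Gamma x$. The
map $\Gamma$ is linear, and $Z[\Gamma x+w]=Z_{/\ese}[x]+Z[w]$ for every
$w\in\ese^\perp$.
\item[\rm 2.] Parallel addition of positive operators is commutative, associative,
monotone, and strongly continuous along decreasing sequences. In finite dimensions,
$R(A:B)=R(A)\cap R(B)$.
\item[\rm 3.] $\big(\psum_j C_j\big)[x]=\inf\{\sum_j C_j[x_j]:\ \sum_jx_j=x\}$, and
the infimum is attained if every $C_j>0$. In particular, if $C>0$ and $y$ are a random
operator and a random vector on a finite probability space, then
\begin{equation}\label{armonica}
(\E\,C^{-1})^{-1}[\E y]\le \E\, C[y].
\end{equation}
\end{enumerate}
\end{pro}

\begin{fed}[\cite{AMT}]\label{medias}\rm
Let $\bA\ge0$ be an $n$-tuple. Put $S_1(\bA)=\sum_jA_j$ and $s_n(\bA)=\psum_jA_j$, and
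define recursively
\begin{align}
S_k(\bA)&=\frac1k\sum_{j=1}^n A_j:S_{k-1}(\bA^{(j)}), && 1<k\le n,\label{recS}\\
s_k(\bA)&=(n-k+1)\ \psum_{j=1}^n\big(A_j+s_k(\bA^{(j)})\big), && 1\le k<n.\label{recs}
\end{align}
The \textbf{upper} and \textbf{lower symmetric function means} of $\bA$ are
\[
T_k(\bA)=\frac{k}{n-k+1}\,S_k(\bA)\qquad\text{and}\qquad
t_k(\bA)=\frac{k}{n-k+1}\,s_k(\bA).
\]
\end{fed}

\noindent We agree that $s_k$ and $t_k$ vanish on tuples of length $k-1$. Then
\eqref{recs} also holds for $k=n$. From now on we write
\[
\ell=n-k+1 .
\]

\begin{pro}\label{elementales}
\begin{enumerate}
\item[\rm 1.] $T_k$ and $t_k$ are symmetric, monotone, and strongly continuous along
decreasing sequences. They commute with the congruences $A_j\mapsto X^*A_jX$, for $X$
invertible.
\item[\rm 2.] If $\bA>0$, then $s_k(\bA)^{-1}=S_\ell(\bA^{-1})$ and
$t_k(\bA)^{-1}=T_\ell(\bA^{-1})$.
\item[\rm 3.] $T_1=t_1$ is the arithmetic mean and $T_n=t_n$ is the harmonic mean.
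\item[\rm 4.] If the operators $A_j>0$ commute, then
$S_k(\bA)=s_k(\bA)=e_k(\bA)\,e_{k-1}(\bA)^{-1}$.
\end{enumerate}
\end{pro}
\begin{proof}
All items follow by induction on $n$. Item 1 is inherited from sums and parallel sums.
Item 2 holds because inversion turns \eqref{recs} into \eqref{recS}. Equation
\eqref{recs} gives $s_1=\sum_jA_j$, and with item 2 this proves item 3. In the commuting
case, the $j$-th term of the sum in \eqref{recS} is
$A_je_{k-1}(\bA^{(j)})\,e_{k-1}(\bA)^{-1}$, and $\sum_jA_je_{k-1}(\bA^{(j)})=k\,e_k(\bA)$.
This proves item 4 for $S_k$, and item 2 gives it for $s_k$.
\end{proof}

\noindent By item 1, it suffices to prove an inequality between these means for
$\bA>0$. We refer to item 2 as \emph{duality}.

\section{The lower means as shorted operators}

In this section $\bA>0$. Let $\pi=(\pi_1,\dots,\pi_n)$ be a uniformly distributed
permutation of $\{1,\dots,n\}$, and let $J_r=\{\pi_{r+1},\dots,\pi_n\}$. Given a
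function $M$ of $\pi$ with values in $\hil$, put
\[
M_r=\E(M\mid\pi_1,\dots,\pi_r)\qquad\text{and}\qquad \en_r(M)=\E\,A_{\pi_r}[M_r].
\]
We shall use the probability weights $\lambda^k_1,\dots,\lambda^k_\ell$ and their
tails, given by
\[
\lambda^k_r=\binom{n-r}{k-1}\Big/\binom nk\ ,\qquad
\Lambda^k_\rho=\sum_{r>\rho}\lambda^k_r=\binom{n-\rho}{k}\Big/\binom nk .
\]
The next result is the minimum power principle for the network \eqref{recs}, on which
the flow method of Ando and Kubo also rests. In our notation, Kirchhoff's current law
says that $(M_r)$ is a martingale.

\begin{pro}\label{martingala}
For every $x\in\hil$ and $0\le\rho\le\ell$,
\begin{equation}\label{parada}
t_k(\bA)[x]=\min_{\E M=x}\Big\{\sum_{r=1}^{\rho}\lambda^k_r\,\en_r(M)
+\Lambda^k_\rho\ \E\,t_k(\bA_{J_\rho})[M_\rho]\Big\}.
\end{equation}
In particular, since $\Lambda^k_\ell=0$,
\begin{equation}\label{energia}
t_k(\bA)[x]=\min_{\E M=x}\ \sum_{r=1}^{\ell}\lambda^k_r\,\en_r(M).
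\end{equation}
\end{pro}
\begin{proof}
If $J$ has $u\ge k$ elements, \eqref{recs} reads
$t_k(\bA_J)=\psum_{j\in J}\big(kA_j+(u-k)\,t_k(\bA_{J\setminus\{j\}})\big)$. By
Proposition \ref{basicos},
\begin{equation}\label{unpaso}
t_k(\bA_J)[y]=\min\Big\{\frac1u\sum_{j\in J}\Big(\frac kuA_j+\frac{u-k}u\,
t_k(\bA_{J\setminus\{j\}})\Big)[y_j]\ :\ \frac1u\sum_{j\in J}y_j=y\Big\}.
\end{equation}
Call $V_\rho(M)$ the expression between braces in \eqref{parada}. For $\rho<\ell$ and
$u=n-\rho$ we have $\frac ku\Lambda^k_\rho=\lambda^k_{\rho+1}$ and
$\frac{u-k}u\Lambda^k_\rho=\Lambda^k_{\rho+1}$. So \eqref{unpaso}, with $J=J_\rho$ and
$y=M_\rho$, gives $V_\rho(M)\le V_{\rho+1}(M)$. Also $V_0(M)=t_k(\bA)[x]$. Finally, we
may start from $M_0=x$, choose $M_1,\dots,M_\ell$ successively as the minimizers in
\eqref{unpaso}, and take $M=M_\ell$. Then all the numbers $V_\rho(M)$ are equal.
\end{proof}

\begin{cor}\label{esshorted}
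There are a Hilbert space $\kil\supseteq\hil$ and positive operators $X_1,\dots,X_n$ on
$\kil$ such that $\sum_jX_j>0$ and
\[
s_k(\tau_1A_1,\dots,\tau_nA_n)=\Big(\sum_j\tau_jX_j\Big)_{/\hil}
\qquad\text{for all }\tau_1,\dots,\tau_n>0 .
\]
\end{cor}
\begin{proof}
Let $\kil$ be the space of $\hil$-valued functions of $(\pi_1,\dots,\pi_\ell)$, with
$\|M\|^2=\E\|M(\pi)\|^2$. Identify $\hil$ with the constants, so that $\hil^\perp$
consists of the functions with mean zero. Define
\[
X_j[M]=\frac\ell k\sum_{r=1}^\ell\lambda^k_r\,\E\big(1_{\{\pi_r=j\}}A_j[M_r]\big).
\]
The terms with $r=\ell$ show that $\sum_jX_j>0$. Now apply \eqref{energia}.
\end{proof}

\section{Upper and lower means}

We begin with an inequality for arbitrary shorted operators. One may think of $F$ below
as the impedance of a network. Then $P_j$ and $Q_j$ bound the impedances obtained when
the components of the $j$-th kind are, respectively, opened and short circuited.

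\begin{teo}\label{general}
Let $X_1,\dots,X_n\ge0$ act on $\kil$, with $Z=\sum_jX_j>0$. Let $\ese\subseteq\kil$ be
a closed subspace and $F=Z_{/\ese}$. Suppose that $P_j$ and $Q_j$ are selfadjoint
operators on $\ese$ such that
\[
Q_j\le\big(Z+(\tau-1)X_j\big)_{/\ese}\le P_j\qquad\text{for every }\tau>0 .
\]
Then
\[
F\le\sum_{j=1}^n\,(P_j-F):(F-Q_j).
\]
\end{teo}
\begin{proof}
Let $\Gamma$ be the map associated with $Z$ in Proposition \ref{basicos}. Fix $j$, a
number $\tau>1$, and vectors $x,y,z\in\ese$ with $x=y+z$. Choose $w\in\ese^\perp$ such
that $\Gamma y+w$ minimizes the form of $Z+(\tau-1)X_j$ on $y+\ese^\perp$. Then
\[
P_j[y]\ \ge\ F[y]+Z[w]+(\tau-1)X_j[\Gamma y+w].
\]
We use the same $w$, with the opposite sign, as a test vector for $z$. For every
$\sigma>0$ we have $Q_j[z]\le(Z+(\sigma-1)X_j)[\Gamma z-w]$. Letting $\sigma\to0$,
\[
Q_j[z]\ \le\ F[z]+Z[w]-X_j[\Gamma z-w].
\]
When we subtract, the terms $Z[w]$ cancel, and we get
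\begin{align*}
(P_j-F)[y]+(F-Q_j)[z]&\ge(\tau-1)X_j[\Gamma y+w]+X_j[\Gamma z-w]\\
&\ge(1-1/\tau)\,X_j[\Gamma x].
\end{align*}
The last step is the Cauchy--Schwarz inequality. Let $\tau\to\infty$ and take the
infimum over all decompositions $x=y+z$. This gives
$\big((P_j-F):(F-Q_j)\big)[x]\ge X_j[\Gamma x]$. Since
$\sum_jX_j[\Gamma x]=Z[\Gamma x]=F[x]$, the theorem follows.
\end{proof}

\noindent We now state the first of our two main results.

\begin{teo}\label{Tt}
For every $n$-tuple $\bA\ge0$ and every $1\le k\le n$, we have $T_k(\bA)\ge t_k(\bA)$.
\end{teo}

\noindent The bounds required by Theorem \ref{general} are supplied by an interlacing
lemma.

\begin{lem}\label{entrelazado}
If $\bA>0$ and $2\le k\le n$, then $s_k(\bA^{(j)})\le s_k(\bA)\le s_{k-1}(\bA^{(j)})$
for every $j$.
\end{lem}
\begin{proof}
Fix $k$ and use induction on $n$. For $n=k$ the claim is
$0\le\psum_iA_i\le\psum_{i\ne j}A_i$. Let $n>k$, and write $\bA^{(i,j)}$ for the tuple
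with both $A_i$ and $A_j$ omitted. By \eqref{recs},
\[
\ell\,s_k(\bA)^{-1}=\big(A_j+s_k(\bA^{(j)})\big)^{-1}
+\sum_{i\ne j}\big(A_i+s_k(\bA^{(i)})\big)^{-1}.
\]
By the inductive hypothesis and \eqref{recs}, the right side is at most
\[
s_k(\bA^{(j)})^{-1}+\sum_{i\ne j}\big(A_i+s_k(\bA^{(i,j)})\big)^{-1}
=\big(1+(\ell-1)\big)\,s_k(\bA^{(j)})^{-1},
\]
and it is at least
$\sum_{i\ne j}\big(A_i+s_{k-1}(\bA^{(i,j)})\big)^{-1}=\ell\,s_{k-1}(\bA^{(j)})^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tt}]
We use induction on $n$. By Proposition \ref{elementales} we may assume that $\bA>0$
and $1<k<n$. Put
\[
F=s_k(\bA),\qquad P_j=s_{k-1}(\bA^{(j)}),\qquad Q_j=s_k(\bA^{(j)}),\qquad
C_j=A_j+Q_j .
\]
The operators $P_j$ and $Q_j$ do not depend on $A_j$. Hence Corollary \ref{esshorted}
and Lemma \ref{entrelazado} show that Theorem \ref{general} applies. It gives, for all
vectors $x,z_1,\dots,z_n$,
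\[
F[x]\le\sum_j\Big((P_j-F)[x-z_j]+(F-Q_j)[z_j]\Big).
\]
Since $F[z_j]-F[x-z_j]=2\operatorname{Re}\langle Fx,z_j\rangle-F[x]$, completing the
square shows that the $j$-th term equals
\[
A_j[z_j]+P_j[x-z_j]-F[x]+C_j^{-1}[Fx]-C_j[z_j-C_j^{-1}Fx].
\]
By \eqref{recs}, $\sum_jC_j^{-1}=\ell F^{-1}$, so that $\sum_jC_j^{-1}[Fx]=\ell F[x]$.
As $n+1-\ell=k$, we arrive at
\begin{equation}\label{resto}
k\,F[x]+\sum_jC_j[z_j-C_j^{-1}Fx]\ \le\ \sum_j\big(A_j[z_j]+P_j[x-z_j]\big).
\end{equation}
Drop the sum on the left and minimize over the $z_j$. By the inductive hypothesis,
\begin{equation}\label{cadena}
k\,s_k(\bA)\le\sum_jA_j:s_{k-1}(\bA^{(j)})\le\sum_jA_j:S_{k-1}(\bA^{(j)})=k\,S_k(\bA),
\end{equation}
which is the desired inequality.
\end{proof}

\subsubsection*{The case of equality}

\begin{pro}\label{igualdad}
Let $\bA>0$ and $1<k<n$. Then $T_k(\bA)=t_k(\bA)$ if and only if there is an invertible
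operator $X$ such that $X^*A_1X,\dots,X^*A_nX$ commute.
\end{pro}
\begin{proof}
The condition is sufficient by Proposition \ref{elementales}. Suppose that
$S_k(\bA)=s_k(\bA)$. Then the two sums in \eqref{cadena} agree term by term. Taking
inverses, $S_{k-1}(\bA^{(j)})=s_{k-1}(\bA^{(j)})$ for every $j$. The same argument for
$\bA^{-1}$ and the index $\ell$ gives, by duality, $S_k(\bA^{(j)})=s_k(\bA^{(j)})$. If
$n\ge4$, one of the indices $k-1$ and $k$ lies strictly between $1$ and $n-1$, and we
can repeat the argument. Thus $S_2=s_2$ on every triple taken from $\bA$.

Consider such a triple, say $(A_1,A_2,A_3)$. We claim that
\begin{equation}\label{triple}
A_1A_3^{-1}A_2=A_2A_3^{-1}A_1 .
\end{equation}
This identity is invariant under congruences, so we may assume that $A_1+A_2+A_3=I$.
In the notation of the previous proof, with $n=3$ and $k=2$, we have $P_j=I-A_j$. For
$z_j=P_jx$, the right side of \eqref{resto} is $2S_2[x]=2F[x]$. Therefore
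$P_jx=C_j^{-1}Fx$ for every $x$. Writing $W=A_2+A_3=P_1$ and $D=A_2-A_3$, we get
\[
F=C_1P_1=A_1W+(A_2:A_3)W=A_1W+\tfrac14(W-DW^{-1}D)W .
\]
On the other hand,
\[
F=S_2=\tfrac12\sum_jA_j(I-A_j)=A_1W+\tfrac14(W^2-D^2).
\]
Hence $DW^{-1}DW=D^2$. In other words, $DK=0$, where $K=W^{-1}D-DW^{-1}$. Since
$K^*=-K$, also $KD=0$, and then $K^3=KW^{-1}DK-KDW^{-1}K=0$. As $K$ is normal, $K=0$.
So $D$ commutes with $W$, the three operators commute, and \eqref{triple} follows.

Applying \eqref{triple} to the triples $(A_i,A_j,A_n)$, we see that $X=A_n^{-1/2}$ has
the required property.
\end{proof}

\section{Newton's inequalities}

By duality it is enough to study the lower means. This section is occupied by the proof
of our second main result.

\begin{teo}\label{newton}
Let $1\le k<m\le n$. Then $t_k(\bA)\ge t_m(\bA)$ for every $n$-tuple $\bA\ge0$ if and
only if $k=1$ or $k+m\ge n-1$.
\end{teo}

\noindent The threshold comes from the mass of the last two weights, which is
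\begin{equation}\label{cola}
\Lambda^k_{\ell-2}=(k+1)\Big/\binom nk=(n+1)\Big/\binom{n+1}{k+1}\qquad(k<n).
\end{equation}

\subsubsection*{Sufficiency}

We need two lemmas. The first one spreads the weights of $t_m$ over those of $t_k$,
keeping their order. When $k+m=n-1$ it leaves out the last two weights, and these are
handled by the second lemma.

\begin{lem}\label{esparcir}
Let $2\le k<m\le n$ with $k+m\ge n-1$, and let $h=n-m+1$. Put $d=0$ if $k+m\ge n$, and
$d=2$ if $k+m=n-1$. Then $\Lambda^m_{h-d}=\Lambda^k_{\ell-d}$, and there is a random
strictly increasing map $\iota:\{1,\dots,h-d\}\to\{1,\dots,\ell-d\}$ such that
\[
\sum_{s=1}^{h-d}\lambda^m_s\ \PP\big(\iota(s)=r\big)=\lambda^k_r\ ,\qquad
1\le r\le\ell-d .
\]
\end{lem}
\begin{proof}
We count the weights from the end. For $p\ge0$ let
\[
a_p=\binom{m+p-1}{m}\Big/\binom nm\ ,\qquad b_p=\binom{k+p-1}{k}\Big/\binom nk .
\]
Thus $a_p=\Lambda^m_{h-p}$ for $p\le h$ and $b_p=\Lambda^k_{\ell-p}$ for $p\le\ell$. In
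particular $a_0=b_0=0$ and $a_h=b_\ell=1$. Moreover,
\begin{equation}\label{cocientes}
a_{p+1}=(1+m/p)\,a_p\quad\text{and}\quad b_{p+1}=(1+k/p)\,b_p\qquad(p\ge1).
\end{equation}
If $k+m\ge n$, then $\binom nm\le\binom nk$, that is, $b_1\le a_1$. If $k+m=n-1$, then
$b_2=a_2$ by \eqref{cola}. In both cases $a_d=b_d$ and, by \eqref{cocientes},
$b_p\le a_p$ for every $p\ge d$.

Let $f:[d,h]\to[b_d,1]$ be the function with $f(p)=a_p$ which is affine between
consecutive integers. Let $\theta$ be uniformly distributed in $(0,1)$. For
$d<p\le h$, define $\kappa(p)\in\{d+1,\dots,\ell\}$ as the integer $q$ such that
\[
b_{q-1}<f(p-1+\theta)\le b_q .
\]
Since $f(p-1+\theta)$ is uniformly distributed in $(a_{p-1},a_p)$,
\begin{equation}\label{masas}
\sum_{p=d+1}^h(a_p-a_{p-1})\,\PP\big(\kappa(p)=q\big)=b_q-b_{q-1},\qquad d<q\le\ell .
\end{equation}

Let us see that $\kappa$ is strictly increasing. Take $d<p<h$, and put $v=p-1+\theta$
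and $q=\kappa(p)$. We must show that $f(v+1)>b_q$. From $b_q>a_{p-1}\ge b_{p-1}$ we get
$q\ge p$. If $q=p$, then $f(v+1)>a_p\ge b_q$. If $q>p$, then
\[
f(v+1)\ \ge\ \Big(1+\frac mp\Big)f(v)\ >\ \Big(1+\frac k{q-1}\Big)b_{q-1}=b_q .
\]
Here the first inequality holds because both sides are affine in $v\in[p-1,p]$, and
\eqref{cocientes} gives it at the two endpoints.

Finally, put $\iota(s)=\ell+1-\kappa(h+1-s)$. Then \eqref{masas} is the stated identity.
\end{proof}

\begin{lem}\label{dos}
Let $\bB>0$ be a tuple of length $N+1\ge3$. Then
\begin{equation}\label{promedio}
T_2(\bB)\ge\frac1{N+1}\sum_jT_2(\bB^{(j)}).
\end{equation}
Consequently, if $\bA>0$, $1\le k<m$, $J$ is a set of $m+1$ indices, and $I$ is a
uniformly distributed subset of $J$ with $k+1$ elements, then
\begin{equation}\label{promediodual}
t_m(\bA_J)\le\big(\E\ t_k(\bA_I)^{-1}\big)^{-1}.
\end{equation}
\end{lem}
\begin{proof}
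Fix $x$. Since $N\,T_2(\bB)=\sum_iB_i:\big(\sum_{\nu\ne i}B_\nu\big)$, there are vectors
$y_i$ such that
\[
N\,T_2(\bB)[x]=\sum_\nu\alpha_\nu\ ,\qquad
\alpha_\nu=B_\nu[x-y_\nu]+\sum_{i\ne\nu}B_\nu[y_i].
\]
In the same way, for any vectors $z_{ij}$, $i\ne j$,
\[
(N-1)\sum_jT_2(\bB^{(j)})[x]\le\sum_\nu\beta_\nu\ ,\qquad
\beta_\nu=\sum_{j\ne\nu}B_\nu[x-z_{\nu j}]
+\sum_{\substack{i,j\ne\nu\\ i\ne j}}B_\nu[z_{ij}].
\]
We choose
\[
z_{ij}=y_i+\frac1N\Big(x-\sum_{p\ne j}y_p\Big).
\]
Fix $\nu$. Let $\bar y$ be the average of the $N$ vectors $y_i$ with $i\ne\nu$, and put
$\eta_i=y_i-\bar y$ and $\zeta=(x-y_\nu+\bar y)/N$. For distinct $i,j\ne\nu$,
\[
z_{ij}=\zeta+\eta_i+\eta_j/N\qquad\text{and}\qquad x-z_{\nu j}=(N-1)\zeta-\eta_j/N .
\]
Using $\sum_{i\ne\nu}\eta_i=0$, we find
\begin{align*}
\beta_\nu&=(N-1)\,B_\nu[x-y_\nu+\bar y]+\Big(N-1-\frac1N\Big)\sum_{i\ne\nu}B_\nu[\eta_i],\\
\alpha_\nu&=B_\nu[x-y_\nu]+N\,B_\nu[\bar y]+\sum_{i\ne\nu}B_\nu[\eta_i].
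\end{align*}
By the Cauchy--Schwarz inequality,
$B_\nu[x-y_\nu+\bar y]\le(1+\frac1N)\big(B_\nu[x-y_\nu]+NB_\nu[\bar y]\big)$. Hence
$\beta_\nu\le\frac{N^2-1}{N}\,\alpha_\nu$, and summing over $\nu$ gives
\eqref{promedio}.

Iterating \eqref{promedio}, we get $T_2(\bA_J^{-1})\ge\E\,T_2(\bA_I^{-1})$. By duality,
this is \eqref{promediodual}.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{newton}]
Let $\bA>0$. A constant function $M$ in \eqref{energia} shows that $t_m\le t_1$. So let
$k\ge2$, and take $h$ and $d$ as in Lemma \ref{esparcir}. Fix $x$, and let $M$ attain
the minimum in \eqref{parada} for $\rho=\ell-d$.

Let $\iota:\{1,\dots,h-d\}\to\{1,\dots,\ell-d\}$ be a fixed strictly increasing map.
Extend it to a permutation $\gamma$ of $\{1,\dots,n\}$ and put $\pi'_s=\pi_{\gamma(s)}$.
Then $\pi'$ is again uniformly distributed, and we may regard $M$ as a function of
$\pi'$. Let $M'_s$ and $J'_s$ be the corresponding conditional expectations and sets of
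remaining indices. Proposition \ref{martingala}, applied to $t_m$, gives
\begin{equation}\label{prueba}
t_m(\bA)[x]\le\sum_{s=1}^{h-d}\lambda^m_s\,\E\,A_{\pi'_s}[M'_s]
+\Lambda^m_{h-d}\ \E\,t_m(\bA_{J'_{h-d}})[M'_{h-d}].
\end{equation}
Since $\iota$ is increasing,
$M'_s=\E(M_{\iota(s)}\mid\pi_{\iota(1)},\dots,\pi_{\iota(s)})$ for $s\le h-d$. The
operator $A_{\pi'_s}=A_{\pi_{\iota(s)}}$ is determined by the conditioning variables.
So Jensen's inequality gives
\[
\E\,A_{\pi'_s}[M'_s]\le\en_{\iota(s)}(M).
\]

If $d=0$, the last term of \eqref{prueba} vanishes. If $d=2$, condition on
$\pi'_1,\dots,\pi'_{h-2}$. Then $J'_{h-2}$ is a fixed set with $m+1$ elements,
$J_{\ell-2}$ is a uniformly distributed subset of it with $k+1$ elements, and
$M_{\ell-2}$ has conditional mean $M'_{h-2}$. We apply \eqref{promediodual} and
\eqref{armonica} conditionally and take expectations, obtaining
\[
\E\,t_m(\bA_{J'_{h-2}})[M'_{h-2}]\le\E\,t_k(\bA_{J_{\ell-2}})[M_{\ell-2}].
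\]
Thus, in both cases,
\[
t_m(\bA)[x]\le\sum_{s=1}^{h-d}\lambda^m_s\,\en_{\iota(s)}(M)
+\Lambda^k_{\ell-d}\ \E\,t_k(\bA_{J_{\ell-d}})[M_{\ell-d}].
\]
Now average over $\iota$, with the distribution given by Lemma \ref{esparcir}. By the
choice of $M$, the right side becomes $t_k(\bA)[x]$.
\end{proof}

\subsubsection*{Necessity}

For each $n$, one family of matrices refutes all the remaining inequalities. Let
$\mathcal A_n$ be the space of antisymmetric $n\times n$ matrices $\xi=(\xi(i,i'))$,
with the Hilbert--Schmidt norm, and let $\hil=\C\oplus\mathcal A_n$. For $L\ge1$, define
$\bA^L>0$ by
\[
A^L_j[(c,\xi)]=\Big|\,c-\sum_i\xi(j,i)\Big|^2+L\sum_{i,i'\ne j}|\xi(i,i')|^2
+\frac1L\,\|(c,\xi)\|^2 .
\]

\begin{pro}\label{ejemplo}
Let $x=(1,0)\in\hil$ and $2\le k\le n-1$. Then
\[
\lim_{L\to\infty}t_k(\bA^L)[x]=1-(n+1)\Big/\binom{n+1}{k+1}.
\]
\end{pro}
\begin{proof}
By \eqref{cola}, the right side is $\sum_{r\le\ell-2}\lambda^k_r$. We use
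\eqref{energia} in both directions. The constants implied by $O(\cdot)$ depend only on
$n$.

Let $M=(c,\xi)$ be a minimizer. The minimum is at most $t_1(\bA^L)[x]\le2$. Hence, at
every point of the probability space,
\begin{equation}\label{chico}
\xi_r(i,i')=O(L^{-1/2})\qquad\text{if }1\le r\le\ell\text{ and }\pi_r\notin\{i,i'\}.
\end{equation}
We claim that for $r\le\ell-2$ the same bound holds for all entries of $\xi_r$. By
antisymmetry, it is enough to consider $\pi_r=i\ne i'$. The number $\xi_r(i,i')$ is the
average of $\xi_{r+1}(i,i')$ over the possible values of $\pi_{r+1}$. All these terms
are covered by \eqref{chico}, except the one with $\pi_{r+1}=i'$, if it occurs. That
term is in turn an average of values of $\xi_{r+2}(i,i')$ with
$\pi_{r+2}\notin\{i,i'\}$, and the claim follows. Since $\E c_r=1$, Jensen's inequality
now gives $\en_r(M)\ge1-O(L^{-1/2})$ for $1\le r\le\ell-2$. This proves the lower bound.

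For the upper bound, let $U_{ij}\in\mathcal A_n$ have the entry $1$ at $(i,j)$, the
entry $-1$ at $(j,i)$, and zeros elsewhere. Write $i=\pi_{\ell-1}$ and $j=\pi_\ell$, and
take $M=(1,\xi)$ with
\[
\xi=\xi_\ell=U_{ij}+\frac2{k-1}\sum_{p\in J_\ell}U_{jp}\ .
\]
The sets $J_\ell$ and $J_{\ell-1}$ have $k-1$ and $k$ elements. Averaging first over $j$
and then over $i$, and using $U_{jp}=-U_{pj}$, we get
\[
\xi_{\ell-1}=\frac1k\sum_{p\in J_{\ell-1}}U_{ip}\qquad\text{and}\qquad
\xi_r=0\quad(r\le\ell-2).
\]
So $\E M=x$, and $\en_r(M)=1+1/L$ for $1\le r\le\ell-2$. For $r=\ell-1$ and $r=\ell$,
the matrix $\xi_r$ is supported in the row and the column $\pi_r$, and that row has sum
$1$. Hence $\en_r(M)=O(1/L)$ for these two values of $r$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{newton}]
Let $2\le k<m$ and $k+m\le n-2$. Then $k+1<m+1$ and $(k+1)+(m+1)<n+1$, so that
$\binom{n+1}{k+1}<\binom{n+1}{m+1}$. By Proposition \ref{ejemplo},
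$t_k(\bA^L)[x]<t_m(\bA^L)[x]$ for every large $L$.
\end{proof}

\begin{rem}
The first failure occurs for $n=7$. The matrices $A^L_j$ are then real and of order
$22$, and
\[
t_2(\bA^L)[x]\longrightarrow\frac{30}{35}\ ,\qquad
t_3(\bA^L)[x]\longrightarrow\frac{31}{35}\ .
\]
\end{rem}

\section{The order of the symmetric function means}

We say that an inequality between two means is \emph{valid} if it holds for all
$n$-tuples of positive operators on every Hilbert space.

\begin{teo}\label{orden}
Let $1\le k,m\le n$.
\begin{enumerate}
\item[\rm 1.] $T_k\ge t_m$ is valid if and only if $k\le m$.
\item[\rm 2.] For $k<m$, $T_k\ge T_m$ is valid if and only if $m=n$ or $k+m\le n+3$.
\item[\rm 3.] For $k<m$, $t_k\ge t_m$ is valid if and only if $k=1$ or $k+m\ge n-1$.
\item[\rm 4.] $t_k\ge T_m$ is valid if and only if $k=1$ or $m=n$.
\end{enumerate}
For $k>m$, none of the four inequalities is valid. In particular, each of the chains
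$T_1\ge\dots\ge T_n$ and $t_1\ge\dots\ge t_n$ is valid if and only if $n\le6$.
\end{teo}
\begin{proof}
If $k>m$, the inequalities already fail for distinct positive numbers, for which the
classical Newton inequalities are strict. Item 3 is Theorem \ref{newton}. By duality,
$T_k\ge T_m$ is valid if and only if $t_{n+1-m}\ge t_{n+1-k}$ is valid, and this gives
item 2.

In item 1, the case $k=m$ is Theorem \ref{Tt}. Let $k<m$. If $k+m\ge n-1$, then
$T_k\ge t_k\ge t_m$. Otherwise $k+m\le n+3$, and $T_k\ge T_m\ge t_m$.

In item 4, we have $t_1=T_1\ge T_m$ and $t_k\ge t_n=T_n$ by items 2 and 3. Now let
$k\ge2$ and $m\le n-1$. Take as $A_j$ the orthogonal projections onto $n$ different
lines of $\C^2$. Then $A_i:A_j=0$ for $i\ne j$, and induction in \eqref{recs} gives
$s_k(\bA)=0$. On the other hand, a sum of two or more positive operators whose ranges
are different lines is invertible, and $R(A_j:C)=R(A_j)$ if $C>0$. So induction in
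\eqref{recS} gives $S_m(\bA)>0$.
\end{proof}

\noindent Although neither family satisfies all of Newton's inequalities for $n\ge7$,
the two can be combined into a self-dual family which does. Let $\#$ be the geometric
mean of two operators \cite{KA}, and define
\[
N_k=T_k\ \text{ if }2k<n+1,\qquad N_k=T_k\,\#\,t_k\ \text{ if }2k=n+1,\qquad
N_k=t_k\ \text{ if }2k>n+1 .
\]

\begin{cor}
For $\bA>0$, the means $N_k$ agree with \eqref{escalar} on commuting tuples, they satisfy
$N_k(\bA)^{-1}=N_{n+1-k}(\bA^{-1})$, and $N_1(\bA)\ge N_2(\bA)\ge\dots\ge N_n(\bA)$.
\end{cor}
\begin{proof}
The first two assertions follow from Proposition \ref{elementales} and the identity
$(A\#B)^{-1}=B^{-1}\#A^{-1}$. By Theorem \ref{Tt}, $T_k\ge N_k\ge t_k$ for every $k$. By
Theorem \ref{orden}, $T_k\ge T_{k+1}$ if $2k<n$, $T_k\ge t_{k+1}$ if $2k=n$, and
$t_k\ge t_{k+1}$ if $2k>n$. In each case $N_k\ge N_{k+1}$.
\end{proof}

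\noindent Anderson, Morley and Trapp also obtained geometric means of several operators
by iterating their construction (see \cite{AMT} and \cite{ALM}). Our last result
compares them.

\begin{cor}
Let $\bA>0$. Under iteration of the map $\bA\mapsto(T_1(\bA),\dots,T_n(\bA))$, all
entries converge in norm to a common limit $G^+(\bA)$. The lower means give in the same
way a limit $G^-(\bA)$, and $G^+(\bA)\ge G^-(\bA)$.
\end{cor}
\begin{proof}
We include the short proof of convergence. For either iteration, let $B_r$ and $H_r$ be
the arithmetic and harmonic means of the $r$-th iterate. The entries of the next iterate
lie between $H_r$ and $B_r$, and one of them is $H_r$. Hence
\[
H_r\le H_{r+1}\le B_{r+1}\le\Big(1-\frac1n\Big)B_r+\frac1nH_r .
\]
These order intervals are nested, and $\|B_r-H_r\|\to0$, which gives the convergence. By
Theorem \ref{Tt} and monotonicity, each upper iterate dominates the corresponding lower
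iterate entrywise. Hence $G^+(\bA)\ge G^-(\bA)$.
\end{proof}

\begin{rem}
The elementary properties in Proposition \ref{elementales}, and the comparisons with the
arithmetic and harmonic means contained in Theorem \ref{orden}, go back to \cite{AMT}.
The case $n=3$ of Theorem \ref{Tt} is the theorem of Ando \cite{A83}, and some other
particular cases of the valid inequalities in Theorem \ref{orden} are due to Ando and
Kubo \cite{AK1}, \cite{AK2}. None of these results is assumed in our proofs.
\end{rem}

\end{document}
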